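\documentclass[12pt,a4paper,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Rational realization of blow-up graphs\\ on the Riemann sphere, by splitting sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Solutions of a scalar rational ODE
\begin{equation*}
\dot w=P(w)/Q(w) \tag{*}
\end{equation*}
can run into a pole in finite real time.
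In the nondegenerate case, these blow-up orbits form a connected graph on the Riemann sphere, and the blow-down orbits form its dual.
Fiedler has shown that every dual pair of finite connected multi-graphs occurs.

\smallskip\noindent
We give a short elementary proof, which needs neither matched expansions nor uniformization.
Adding two partial fractions to $Q/P$ splits one sink into two.
The residue theorem tells how wide the new basin is, and a winding number shows that it can face any direction.

\smallskip\noindent
All nondegeneracy conditions and normalizations of the original theorem are retained.
In addition, all residues of $Q/P$ can be chosen real.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and earlier work}

Our subject is the real-time dynamics of
\begin{equation}\label{ODE}
\dot w=f(w)=P(w)/Q(w)
\end{equation}
on the Riemann sphere $\Ch=\mathbb{S}^2$, with coprime complex polynomials $P,Q$.
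Prompted by Masuda's treatment of PDE blow-up in complex time \cite{Mas84}, Fiedler \cite{Fie25} investigated the graph of those orbits which reach a pole in finite time.
His main theorem says that this can be any finite connected multi-graph on the sphere.
We restate it as theorem \ref{thmReal}, and give a simpler proof.

We know of two earlier approaches.
The proof in \cite{Fie25} contracts an edge and argues by induction.
To restore the edge, it inserts a rescaled cubic model at a sink and matches separatrix angles by inner and outer expansions in two small parameters.
See lemmas 3.1, 5.1, and 5.2 there.

The other approach builds an abstract Riemann surface which carries the desired flow, and then identifies it with $\Ch$ by uniformization.
See \cite{BraDi10} for polynomials, following Douady, Estrada, and Sentenac, and \cite{Muc02,DiGa21} for rational vector fields.
In the same spirit, \cite{STW88} realize Newtonian graphs via Sto\"ilow's theorem.
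The quickest variant, which we regard as folklore, takes a Belyi function $\beta$ of the graph \cite{LaZv04} and puts $f=\beta/\beta'$.
There the essential step, finding a rational function with a prescribed graph, is delegated to the Riemann existence theorem.
Nondegeneracy has to be arranged afterwards.

We use no such existence theorem.
From \cite{Fie25} we borrow the induction by edge contraction, with its use of time reversal.
We also borrow the idea of measuring the gap between two separatrices by a residue, which is applied there to the cubic model.
We apply it to the full vector field, where it remains exact, and add a winding number argument.
These two steps make up the core of lemma \ref{lemSplit}, which replaces the model and both expansions.

\subsection{Morse flows on $\mathbb{S}^2$}

A \emph{graph} is a nonempty finite multi-graph embedded in the oriented sphere; loops are allowed.
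We write $G\equiv G'$ if an orientation preserving homeomorphism of the sphere carries $G$ to $G'$.
Two textbook facts will be used \cite[chapter 1]{LaZv04}.
Up to such homeomorphisms, a connected graph is determined by its abstract graph together with the cyclic order of half-edges at each vertex.
Likewise, a dual pair of connected graphs is determined by either member.

A smooth flow on $\mathbb{S}^2$ is \emph{Morse} if all equilibria are hyperbolic, and there are neither nonstationary periodic orbits nor orbits from a saddle to a saddle.
By the Poincar\'e--Bendixson theorem, every orbit then converges to an equilibrium in each time direction.
The \emph{blow-down portrait} $\cC^-$ has the sinks as its vertices.
Each saddle, together with its two unstable separatrices, is an edge.
Sources and stable separatrices define the \emph{blow-up portrait} $\cC^+$ in the same way.

\begin{prop}\label{propDual}
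The portraits $\cC^\pm$ of a Morse flow are connected and mutually dual.
\end{prop}

\begin{proof}
A point lies outside $\cC^-$ precisely if its backward orbit converges to a source.
Hence the faces of $\cC^-$ are the basins of repulsion of the sources.
These are open disks, so $\cC^-$ is connected.
Each face contains exactly one vertex of $\cC^+$.
Each edge of $\cC^+$ meets $\cC^-$ only at its saddle, where it crosses the corresponding edge.
This is duality.
\end{proof}

\subsection{Complex ODE setting}

\subsubsection{Nondegeneracy}

Write $P=a\prod_{j=1}^d(w-e_j)$ with $a\neq0$, and $Q=\prod_{k=1}^{d'}(w-s_k)$.
The \emph{time form} $\omega:=dw/f$ equals $dt$ along solutions.
In particular, it is real along real-time orbits.
The following conditions are those of \cite[definition 1.6]{Fie25}.

\begin{defi}\label{defNondeg}
The vector field $f$ is \emph{nondegenerate} if
\begin{enumerate}[(i)]
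\item the points $e_j,s_k$ are all distinct, and $d'=d-2\geq0$;
\item no zero $e_j$ is collinear with two of the poles $s_k$;
\item the residues $\eta_j:=1/f'(e_j)$ of $\omega$ satisfy $\Re\sum_{j\in J}\eta_j\neq0$, for every nonempty proper subset $J\subset\{1,\dots,d\}$;
\item for any two poles $s\neq s'$, integration along the segment between them gives
\[
\int_s^{s'}\omega\ \notin\ \mathbb{R}+2\pi\mi\,\langle\eta_1,\dots,\eta_d\rangle_{\mathbb{Z}}\,.
\]
\end{enumerate}
\end{defi}

Under (i), the point $w=\infty$ is regular, and
\begin{equation}\label{omega}
\omega=\sum_{j=1}^d\frac{\eta_j\,dw}{w-e_j}\,,\qquad \sum_{j=1}^d\eta_j=0\,.
\end{equation}
Conversely, a form \eqref{omega} with $d$ distinct $e_j$ and nonzero $\eta_j$ has at most $d-2$ zeros in $\mathbb{C}$.
It comes from a field with property (i) if it has $d-2$ distinct ones.

The substitution $w\mapsto cw$, with $0\neq c\in\mathbb{C}$, replaces $a$ by $a/c$.
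It preserves the residues, properties (i)--(iv), and the orientation of $\Ch$.
We refer to it as \emph{rescaling}.

\subsubsection{Separatrices}

Assume (i).
The \emph{regularized} field $(1+|w|^2)^{2-d}P\overline{Q}$ is smooth on $\Ch$, and is a positive multiple of $f$ away from the poles.
All dynamical terms refer to its flow.
The zero $e_j$ is a source if $\Re\eta_j>0$, and a sink if $\Re\eta_j<0$.
Each pole is a hyperbolic saddle, since the linearization there has the form $w\mapsto b\,\overline{w}$ with $b\neq0$.

\begin{lem}\label{lemPersist}
Consider a compact piece of a separatrix, from its saddle $s$ to a transverse crossing of some circle.
Perturb $\omega$ by a holomorphic form which is uniformly small near that piece.
Then the saddle, the piece, and the crossing point persist, and move continuously.
\end{lem}

\begin{proof}
The simple zero $s$ of $\omega$ moves continuously.
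So does the local holomorphic coordinate $\zeta$ defined by $\zeta^2=\int_s^w\omega$.
The local separatrices are the real and imaginary half-axes of $\zeta$.
Away from $s$, continuous dependence of ODE solutions applies.
\end{proof}

\subsubsection{Potential fields}\label{Pot}

We call $f$ a \emph{potential field} if it satisfies (i) and all residues $\eta_j$ are real.
Then
\[
u(w):=\sum_j\eta_j\log|w-e_j|
\]
is a continuous function $\Ch\to[-\infty,\infty]$ with $du=\Re\omega$.
It increases strictly along nonstationary orbits.
Therefore every orbit converges to an equilibrium in each time direction, and there are no periodic or homoclinic orbits.
In particular, a potential field is Morse as soon as all unstable separatrices end at sinks.

A \emph{trap} is a closed round disk which contains one sink and no other equilibrium, and on whose boundary the field points strictly inward.
Any small disk centered at a sink is a trap, and a trap remains one under small perturbations.
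Orbits which enter a trap converge to its sink.
The cyclic order of separatrices at the sink is the cyclic order of their entry points.
By lemma \ref{lemPersist}, therefore, \emph{any potential field close to a Morse potential field is again Morse, with an equivalent portrait} $\cC^-$.

\subsection{Outline}

Section \ref{Res} states the results.
Section \ref{Gen} shows that nondegeneracy can be achieved by a small perturbation.
Section \ref{Pf} contains the splitting lemma and the proof of the realization theorem.
We close with some remarks in section \ref{Dis}.

\section{Main results}\label{Res}

We begin with the two supporting statements, theorems 2.1 and 2.2 of \cite{Fie25}.

\begin{thm}\label{thmGen}
For any fixed $a\neq0$ and $d\geq2$, the nondegenerate configurations of zeros and poles form a dense $G_\delta$ subset of $\mathbb{C}^{2d-2}$.
The regularized flow of any nondegenerate field is Morse.
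\end{thm}

The \emph{rational realization theorem} is theorem 2.3 of \cite{Fie25}.
Only the assertion about real residues has been added.

\begin{thm}\label{thmReal}
Let $G^+,G^-$ be mutually dual connected graphs on $\mathbb{S}^2$, with $d'\geq0$ edges each.
Then there is a nondegenerate field $f=P/Q$ with $\deg Q=d'$, $\deg P=d'+2$, and $a=1$, whose portraits $\cC^\pm$ are carried to $G^\pm$ by an orientation preserving homeomorphism.
The choice $a=-1$ exchanges the two portraits.
Moreover, $f$ can be chosen with real residues.
\end{thm}

\begin{cor}
Up to $C^0$ orbit equivalence, the regularized flows of nondegenerate rational fields are exactly the Morse flows on $\mathbb{S}^2$.
\end{cor}

\begin{proof}
By Peixoto's classification \cite{Pei73}, two Morse flows on $\mathbb{S}^2$ are orbit equivalent if a homeomorphism matches their sources, sinks, saddles, and separatrices.
Combine this with proposition \ref{propDual} and the two theorems.
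\end{proof}

\section{Generic Morse structure}\label{Gen}

\begin{lem}\label{lemGen}
Any field $f$ with property (i) can be approximated by nondegenerate fields with the same coefficient $a$.
If $f$ has real residues, the approximations can be chosen with real residues.
\end{lem}

\begin{proof}
We perturb the parameters $e_j,\eta_j$ in \eqref{omega}.
Property (i) is open, and the simple zeros $s_k$ of $\omega$ depend holomorphically on these parameters.

\emph{Property (iii)} only excludes finitely many hyperplanes from the space of real parts $\Re\eta_j$ with sum zero.
We move the real parts off these hyperplanes, and keep all $\eta_j$ fixed from now on.

\emph{Property (ii).}
Choose a large $p\in\mathbb{C}$ which lies on none of the finitely many circles or lines through one zero and two poles of $f$.
The coordinate change $w\mapsto w/(1-w/p)$ keeps the residues and moves zeros and poles only slightly.
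It sends $p$ to $\infty$, so none of those curves becomes a straight line.
This gives (ii), which is an open property.

\emph{Property (iv).}
Fix two poles $s\neq s'$ and integers $n_j$, and let $e_1$ vary in a small disk.
Consider the holomorphic function $T(e_1):=\int_s^{s'}\omega+2\pi\mi\sum_j n_j\eta_j$.
The moving endpoints do not contribute to its derivative, because $\omega$ vanishes there.
Hence
\[
T'(e_1)=\int_s^{s'}\frac{\eta_1\,dw}{(w-e_1)^2}=\eta_1\Big(\frac1{s-e_1}-\frac1{s'-e_1}\Big)\neq0\,.
\]
So $T$ is real only on a null set.
There are countably many such functions $T$, and (iv) therefore holds for almost every $e_1$.

Finally, a rescaling close to the identity restores $a$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmGen}]
Nondegeneracy is a countable intersection of open conditions.
It is dense by lemma \ref{lemGen}, because (i) is dense.

Now let $f$ be nondegenerate.
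By (iii), its zeros are hyperbolic.
A periodic or homoclinic orbit would give $0<\int\omega=2\pi\mi\sum_{j\in J}\eta_j$, where $J$ collects the zeros to its left.
This contradicts \eqref{omega} if $J$ is empty or contains all zeros, and (iii) otherwise.
Along an orbit between two distinct poles, $\int\omega$ would be real.
By the residue theorem, this contradicts (iv).
\end{proof}

\section{Proof of realization theorem \ref{thmReal}}\label{Pf}

\subsection{Splitting a sink}

Let $f$ be a potential field with a sink at $w=0$, of residue $-m<0$.
Let $D$ be a trap centered at $0$, with boundary circle $K$.
For distinct $x,y\in K$, let $(x,y)$ denote the open counterclockwise arc from $x$ to $y$.
Define its \emph{flux} by
\[
\sigma(x,y):=-\frac1{2\pi}\Im\int_{(x,y)}\omega=-\frac1{2\pi}\int_{(x,y)}\Re\big(w/f(w)\big)\,d\arg w\,.
\]
Since $f$ points inward, the flux has a positive continuous density on $K$.
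The total flux is $m$.

Now prescribe any distinct $x,y\in K$.
For small $\lambda\neq0$, define a field $f_\lambda$ by its time form
\begin{equation}\label{split}
\omega_\lambda:=\omega+\mu\Big(\frac{dw}{w}-\frac{dw}{w-\lambda}\Big)\,,\qquad \mu:=\sigma(x,y)\in(0,m)\,.
\end{equation}
This replaces the sink $0$ by two sinks $0$ and $\lambda$, with residues $-(m-\mu)$ and $-\mu$.
As $\lambda\to0$, we have $\omega_\lambda\to\omega$ uniformly on $\Ch$ outside any neighborhood of $0$.
In particular, $f_\lambda$ points inward on $K$, and the density of its flux $\sigma_\lambda$ converges uniformly to that of $\sigma$.

\begin{lem}\label{lemSplit}
For every small $\eps>0$ there is a $\lambda$ with $|\lambda|=\eps$ and the following properties.
\begin{enumerate}[(a)]
\item $f_\lambda$ is a potential field. Its equilibria in $D$ are the sinks $0,\lambda$ and one saddle $s$.
\item The stable separatrices of $s$ enter $D$ at $x$ and at a point $y_\lambda$. They cut $D$ into two Jordan domains, each of which contains one unstable separatrix of $s$. All orbits in the domain adjacent to $(x,y_\lambda)$ converge to $\lambda$. All orbits in the other domain converge to $0$.
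\item $y_\lambda\to y$ as $\eps\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first three steps apply to all small $\lambda\neq0$.
The last step selects $\arg\lambda$.

\emph{Step 1: the new saddle.}
On $D$ write $\omega=(-m/w+h(w))\,dw$, with $h$ holomorphic.
In the variable $z=w/\lambda$,
\[
\omega_\lambda=\Big(-\frac{m-\mu}{z}-\frac{\mu}{z-1}+\lambda h(\lambda z)\Big)\,dz\,.
\]
For $\lambda=0$, the bracket has a simple zero at $z=1-\mu/m\in(0,1)$.
By the implicit function theorem, $\omega_\lambda$ has a zero
\begin{equation}\label{saddle}
s(\lambda)=\lambda\,\big(1-\mu/m+O(\lambda)\big)\,.
\end{equation}
The $d-2$ zeros of $\omega$ persist outside $D$.
Together we have $d-1$ distinct zeros, which is the maximum for a form \eqref{omega} with $d+1$ terms.
This proves (a).

\emph{Step 2: the two basins.}
There is no source in $D$, no other saddle, and no homoclinic orbit.
Hence both stable separatrices of $s$ leave $D$ in backward time.
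Each crosses $K$ exactly once, because all crossings are inward.
Together with $s$ they form a cross-cut, which divides $D$ into two forward invariant Jordan domains.
Any orbit in either domain converges to a sink, since it is not a stable separatrix of $s$.
The two unstable separatrices of $s$ start on opposite sides of the cross-cut.
So each domain contains a sink, and hence exactly one.

Label the ends of the cross-cut as $x_\lambda,y_\lambda$, such that the arc $(x_\lambda,y_\lambda)$ is adjacent to the domain of the sink $\lambda$.

\emph{Step 3: the width of the arc.}
The integral of $\omega_\lambda$ around the domain of $\lambda$ is $-2\pi\mi\mu$, by the residue theorem.
The cross-cut consists of orbits, so it contributes a real number.
Taking imaginary parts, we obtain the exact identity
\begin{equation}\label{width}
\sigma_\lambda(x_\lambda,y_\lambda)=\mu=\sigma(x,y)\,.
\end{equation}

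\emph{Step 4: the position of the arc.}
Let $\lambda$ run once around the circle $|\lambda|=\eps$.
By lemma \ref{lemPersist}, the cross-cut moves continuously.
It never meets the sink $0$, so $0$ stays on the same side of it.
Thus the labels are consistent, and $\lambda\mapsto x_\lambda$ is a continuous loop in $K$.

The separatrix pieces from $x_\lambda$ to $s(\lambda)$ form a homotopy in $\mathbb{C}\setminus\{0\}$ between this loop and the loop $\lambda\mapsto s(\lambda)$.
By \eqref{saddle}, the latter winds once around $0$.
Hence so does $x_\lambda$, and it visits every point of $K$.
Choose $\lambda$ with $x_\lambda=x$.
This proves (b).

Now \eqref{width} reads $\sigma_\lambda(x,y_\lambda)=\sigma(x,y)$.
Uniform convergence of the densities gives $\sigma(x,y_\lambda)\to\sigma(x,y)$ as $\eps\to0$.
Since $\sigma$ has positive density, (c) follows.
\end{proof}

\subsection{Induction on the number of edges}

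\begin{prop}\label{propInd}
Every connected graph $G$ is equivalent to the portrait $\cC^-$ of a Morse potential field.
\end{prop}

\begin{proof}
If $G$ has no edges, take $f=w^2-1$.
Let $G$ have $n\geq1$ edges, and assume the claim for $n-1$ edges.

We may suppose that $G$ has at least two vertices.
Otherwise its dual, which also has $n$ edges, has $n+1\geq2$ vertices by Euler's formula.
If $f$ realizes the dual, then $-f$ realizes $G$, by proposition \ref{propDual}.

So $G$ has an edge $c$ with distinct endpoints.
Let
\begin{equation}\label{orders}
(c,b_1,\dots,b_k)\qquad\text{and}\qquad(c,b_1',\dots,b_l')
\end{equation}
be the counterclockwise orders of the half-edges at these endpoints, with $k,l\geq0$.
Contracting $c$ merges the endpoints into one vertex with order $(b_1,\dots,b_k,b_1',\dots,b_l')$.
By the induction hypothesis, a Morse potential field $f$ realizes the contracted graph.
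Translate the merged vertex to $w=0$.
Choose disjoint traps around all sinks, with $D$ centered at $0$.

Identify the half-edges $b_i,b_i'$ with the points where the corresponding separatrices enter $D$.
Choose two further points $x,y\in K$ such that the counterclockwise order on $K$ is
\begin{equation}\label{onK}
x,\ b_1,\dots,b_k,\ y,\ b_1',\dots,b_l'\,.
\end{equation}
This is also possible if $k$ or $l$ vanishes.
Let $f_\lambda$ be given by lemma \ref{lemSplit}, for small $\eps$.

Follow each unstable separatrix of $f$ until it enters a trap.
These finitely many compact pieces avoid $0$, so $\omega_\lambda\to\omega$ uniformly near them.
By lemma \ref{lemPersist}, each of them persists and enters the same trap at a nearby point.
Thus the cyclic orders at all other sinks are unchanged.
By (c), the order \eqref{onK} also persists, with $y_\lambda$ in place of $y$.

By (b), the separatrices $b_i$ now end at $\lambda$, and the $b_i'$ end at $0$.
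The new saddle $s$ contributes an edge from $\lambda$ to $0$, which we call $c$.
In each of the two Jordan domains, the separatrices are disjoint arcs from the boundary to the sink.
Their cyclic order at the sink is therefore their order on the boundary.
This is $(b_1,\dots,b_k,c)$ at $\lambda$ and $(b_1',\dots,b_l',c)$ at $0$, in agreement with \eqref{orders}.

All unstable separatrices of $f_\lambda$ end at sinks, so $f_\lambda$ is Morse.
Its portrait $\cC^-$ has the same abstract graph and the same cyclic orders as $G$.
Hence $\cC^-\equiv G$.
\end{proof}

\subsection{Completion of the proof}

By proposition \ref{propInd}, some Morse potential field has $\cC^-\equiv G^-$.
By lemma \ref{lemGen}, an arbitrarily close potential field is nondegenerate.
By section \ref{Pot}, it still has $\cC^-\equiv G^-$.
Rescaling achieves $a=1$.

By proposition \ref{propDual}, the portrait $\cC^+$ is dual to $\cC^-$.
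The homeomorphism which carries $\cC^-$ to $G^-$ can therefore be chosen to carry $\cC^+$ to $G^+$ as well.
There is one pole for each edge, so $\deg Q=d'$ and $\deg P=d'+2$.
Passing to $a=-1$ replaces $f$ by $-f$, which reverses time and exchanges $\cC^\pm$.
This proves theorem \ref{thmReal}.\qed

\section{Discussion}\label{Dis}

\subsection{Point charges and Newton flows}

The orbits of a potential field are the gradient lines of the logarithmic potential $u$.
Every Morse flow on $\mathbb{S}^2$ is therefore orbit equivalent to the field of finitely many planar point charges of total charge zero.

In the proof of lemma \ref{lemGen}, real residues may even be perturbed to rational ones.
Multiplying $\omega$ by a common denominator and rescaling, we obtain theorem \ref{thmReal} with $f=R/R'$ for a rational function $R$.
This is the Newton field of $1/R$.
For structurally stable rational Newton flows, in contrast, the graphs must satisfy a condition of Hall type \cite{JJT91}.
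There is no conflict, because our $R$ may have multiple zeros and poles.

\subsection{Scope}

Uniformization can also prescribe the analytic invariants of the field, and it covers degenerate portraits \cite{BraDi10,DiGa21}.
Our argument does neither.
The polynomial and anti-polynomial realization theorems of \cite{Fie25} are separate results, with a degenerate singularity at $w=\infty$, and we have not treated them here.

\begin{thebibliography}{BraDi10}
\footnotesize

\bibitem[BraDi10]{BraDi10}
B.~Branner and K.~Dias.
Classification of complex polynomial vector fields in one complex variable.
\emph{J.\ Difference Equ.\ Appl.} \textbf{16} (2010), 463--517.

\bibitem[DiGa21]{DiGa21}
K.~Dias and A.~Garijo.
On the separatrix graph of a rational vector field on the Riemann sphere.
\emph{J.\ Differential Equations} \textbf{282} (2021), 541--565.

\bibitem[Fie25]{Fie25}
B.~Fiedler.
Real-time blow-up and connection graphs of rational vector fields on the Riemann sphere.
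arXiv:2504.20503 (2025).

\bibitem[JJT91]{JJT91}
H.Th.~Jongen, P.~Jonker, F.~Twilt.
On the classification of plane graphs representing structurally stable rational Newton flows.
\emph{J.\ Combin.\ Theory Ser.\ B} \textbf{51} (1991), 256--270.

\bibitem[LaZv04]{LaZv04}
S.K.~Lando and A.K.~Zvonkin.
\emph{Graphs on Surfaces and Their Applications.}
Springer-Verlag, Berlin 2004.

\bibitem[Mas84]{Mas84}
K.~Masuda.
Analytic solutions of some nonlinear diffusion equations.
\emph{Math.\ Z.} \textbf{187} (1984), 61--73.

\bibitem[Muc02]{Muc02}
J.~Muci\~no-Raymundo.
Complex structures adapted to smooth vector fields.
\emph{Math.\ Ann.} \textbf{322} (2002), 229--265.

\bibitem[Pei73]{Pei73}
M.M.~Peixoto.
On the classification of flows on 2-manifolds.
In \emph{Dynamical Systems} (Salvador 1971), Academic Press, New York 1973, 389--419.

\bibitem[STW88]{STW88}
M.~Shub, D.~Tischler, R.F.~Williams.
The Newtonian graph of a complex polynomial.
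\emph{SIAM J.\ Math.\ Anal.} \textbf{19} (1988), 246--256.

\end{thebibliography}

\end{document}
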